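# Smoothness can be tested in one variable: the simplicial conjecture and Boman's theorem over general base fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two problems on the foundations of differential calculus over topological fields and rings. First, we prove Bertram's conjecture that simplicial and cubic smoothness coincide. The equivalence holds over every non-discrete topological field, in any characteristic and dimension, and at every finite order. It also holds over rings under a condition on the domain, and a counterexample shows that this condition cannot be dropped. Second, we prove Boman's theorem, in its smooth and Hölder forms, over $\mathbb R$ and every ultrametric field, for maps from a metrizable space to an arbitrary topological vector space. As a consequence, Frölicher spaces over a complete ultrametric field form a cartesian closed category. The main tool is an identity expressing a mixed divided difference through divided differences along lines, with constant coefficients.

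## 1. Introduction

### 1.1. Setting

Throughout, $\mathbb K\neq0$ is a commutative unital Hausdorff topological ring. Its unit group $\mathbb K^\times$ is open and dense, and inversion is continuous. We consider a map $f:U\to W$, where $V,W$ are Hausdorff topological $\mathbb K$-modules and $U\subset V$ is open.

Following Bertram, Glöckner and Neeb [BGN], $C^{[0]}$ means continuous. For $k\ge1$, the map $f$ is of **cubic class** $C^{[k]}$ if it is continuous and $(f(x+tv)-f(x))/t$ extends to a $C^{[k-1]}$ map $f^{[1]}$ on
$$U^{[1]}=\{(x,v,t)\in V\times V\times\mathbb K:\ x\in U,\ x+tv\in U\}.$$
One puts $f^{[j+1]}=(f^{[j]})^{[1]}$, and *smooth* means $C^{[k]}$ for all $k$. These classes are closed under composition, and the module operations and inversion are smooth [BGN, §§3–4].

A tuple of nodes $\mathbf s=(s_0,\dots,s_j)\in\mathbb K^{j+1}$ is *regular* if $s_i-s_l$ is a unit whenever $i\ne l$. For such a tuple, the divided difference of a function $h$ of one variable is
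$$h[\mathbf s]=\sum_{i=0}^j\frac{h(s_i)}{\prod_{l\ne i}(s_i-s_l)}.$$

Following Bertram [Be], $f$ is of **simplicial class** $C^{\langle k\rangle}$ if, for $0\le j\le k$, the expression
$$(f\circ\gamma)[\mathbf s],\qquad \gamma(T)=\sum_{i=0}^j(T-s_0)\cdots(T-s_{i-1})\,v_i,$$
extends continuously to all $(v_0,\dots,v_j,\mathbf s)$ with $\gamma(s_0),\dots,\gamma(s_j)\in U$.

We say that $f$ is of class $C^k_{\rm lin}$ if this holds just for lines. That is, for $0\le j\le k$, the divided difference of $T\mapsto f(x+Tv)$ at $\mathbf s$ extends to a jointly continuous function on $\{(x,v,\mathbf s):x+s_iv\in U\text{ for all }i\}$.

### 1.2. The simplicial conjecture

Bertram proved that $C^{[k]}$ implies $C^{\langle k\rangle}$ [Be, Theorem 1.6]. He conjectured the converse, at least over fields. Bertram and Souvay restate the conjecture for $k=\infty$ over rings [BS, Appendix B]. Because it was unsettled, they construct their Weil functors under the cubic hypothesis.

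The converse is trivial for $k=1$, and it was known for functions of one variable over a field [BGN, Proposition 6.9]. For $V=\mathbb K^d$ over a field, Glöckner [G2] derived $C^{[k]}$ from the continuity of all *mixed* partial divided differences. The problem is to control mixed differences using only differences along curves.

**Theorem A.** *Assume one of the following:*

1. *$\mathbb K$ is a field;*
2. *$U=V$;*
3. *$\mathbb K$ is a local ring with maximal ideal $\mathfrak m$, and $U+\mathfrak mV=U$.*

*Then, for every $k\in\mathbb N\cup\{\infty\}$,*
$$f\in C^k_{\rm lin}\iff f\in C^{\langle k\rangle}\iff f\in C^{[k]}.$$

Case 3 includes the domains $T^{\mathbb A}U$ of [BS], where $\mathbb A$ is a Weil algebra over a field. In all three cases, the results of [BS, §§2–3] now apply to every simplicially smooth map. In particular, its simplicial differentials are polynomial, and it has a unique smooth scalar extension to every Weil algebra.

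Without a hypothesis on the ring or the domain, the conjecture is false.

**Theorem B.** *There are a metrizable local ring $\mathbb K$, a metrizable $\mathbb K$-module $W$, an open set $U\subset\mathbb K^2$, and a map $U\to W$ that is $C^{\langle\infty\rangle}$ but not $C^{[2]}$.*

### 1.3. Boman's problem

Over a field we write $C^k$ for $C^{[k]}$. For a valued field and $0<\sigma\le1$, the class $C^{k,\sigma}$ consists of the $C^k$ maps whose $f^{[j]}$, $j\le k$, are locally Hölder of exponent $\sigma$ (see §5). An *ultrametric field* is a field with a nontrivial non-archimedean absolute value.

Boman [Bo] proved that a function $\mathbb R^d\to\mathbb R$ is smooth, respectively $C^{k,\sigma}$, if it is so along every smooth curve. This theorem and its extension to real locally convex spaces are the basis of convenient calculus [KM].

For ultrametric fields, and for real targets that are not locally convex, the best general results test $C^k$ and $C^{k,\sigma}$ on smooth maps from $\mathbb K^{k+1}$ ([BGN, Theorem 12.4], [G2, Theorem D]). Glöckner studied the $p$-adic Boman problem in [G1, Appendix E]. In [G3, Introduction] he asked whether one variable suffices in place of $k+1$.

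Ludkovsky [Lu] announced results of this kind, including Lipschitz versions, for ultrametric maps $\mathbb K^m\to\mathbb K^l$. However, the assertion in the abstract of [Lu], that $C^n$ along smooth curves implies $C^n$, fails for $n=1$ (Example 5.3). We do not use that paper.

**Theorem C.** *Let $\mathbb K$ be $\mathbb R$ or an ultrametric field. Let $V$ be metrizable and $W$ arbitrary. Let $k\ge0$ be an integer and $0<\sigma\le1$.*

1. *$f$ is smooth if and only if $f\circ\gamma$ is smooth for every smooth $\gamma:\mathbb K\to U$.*
2. *$f$ is $C^{k,\sigma}$ if and only if $f\circ\gamma$ is $C^{k,\sigma}$ for every smooth $\gamma:\mathbb K\to U$.*
3. *$f$ is $C^k$ if and only if $f\circ\psi$ is $C^k$ for every smooth $\psi:\mathbb K^2\to U$.*

*In part 3, $\mathbb K^2$ cannot be replaced by $\mathbb K$, already for $k=1$.*

No completeness, local compactness or local convexity is assumed. Theorem C also gives the exponential law on which an ultrametric convenient calculus can be built.

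**Theorem D.** *Over a complete ultrametric field, the category of Frölicher spaces (defined in §6) is cartesian closed. The open subsets of the spaces $\mathbb K^d$, with their smooth maps, form a full subcategory.*

## 2. Mixed differences as sums of differences along lines

Let $\mathbb K[V]$ be the group algebra of the additive group $V$, with basis $(\tau_y)_{y\in V}$. It acts on functions by $(\tau_yf)(x)=f(x+y)$. For this purpose we extend $f$ by zero outside $U$. For a regular tuple $\mathbf s$, put
$$D(v;\mathbf s)=\sum_i\frac{\tau_{s_iv}}{\prod_{l\ne i}(s_i-s_l)}\in\mathbb K[V].$$
This is the divided difference of $T\mapsto\tau_{Tv}$. It is symmetric in the nodes and satisfies the usual recursion
$$(s_0-s_1)\,D(v;s_0,s_1,\mathbf r)=D(v;s_0,\mathbf r)-D(v;s_1,\mathbf r).\tag{1}$$
The recursion persists for continuous extensions of divided differences.

Fix $c_0=0,\ c_1=1,\ c_2,\ldots\in\mathbb K$ whose pairwise differences are units. They exist because a finite intersection of translates of $\mathbb K^\times$ is dense.

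Let $\alpha\in\mathbb N^m$ and $|\alpha|=\sum_a\alpha_a$. For $1\le a\le m$, take $v_a\in V$ and nodes $\mathbf s_a=(s_{a,0},\dots,s_{a,\alpha_a})$. For $i\ne j$ define
$$\theta_a^{ij}=\theta_a^{ji}=-\frac{s_{a,i}-s_{a,j}}{c_i-c_j}.$$
For $I=(i_1,\dots,i_m)$ with $0\le i_a\le\alpha_a$, put
$$p_I=\sum_as_{a,i_a}v_a,\qquad w_I=\sum_ac_{i_a}v_a,\qquad \kappa_I=\prod_a\prod_{j\ne i_a}(c_{i_a}-c_j),$$
where $0\le j\le\alpha_a$. Let $\Theta_I$ be the $|\alpha|$-tuple $(\theta_a^{i_aj})_{a,\ j\ne i_a}$.

Call the nodes *generic* if every tuple $(0,\Theta_I)$ is regular. Each $\mathbf s_a$ is then regular too. The difference of two entries of $(0,\Theta_I)$ is a linear form in the nodes with at least one unit coefficient. Such a form takes unit values on an open dense set, so generic nodes are dense.

**Proposition 2.1.** *For generic nodes,*
$$\prod_{a=1}^mD(v_a;\mathbf s_a)=\sum_I\kappa_I^{-1}\,\tau_{p_I}\,D(w_I;0,\Theta_I).\tag{2}$$

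*Proof.* Move the nodes with constant velocities, setting $s_{a,i}(T)=s_{a,i}+Tc_i$. Then
$$s_{a,i}(T)-s_{a,j}(T)=(c_i-c_j)(T-\theta_a^{ij}),$$
so $\theta_a^{ij}$ is the time at which these two nodes collide. Define
$$P_I(T)=\sum_as_{a,i_a}(T)\,v_a=p_I+Tw_I,$$
$$Q_I(T)=\prod_a\prod_{j\ne i_a}\bigl(s_{a,i_a}(T)-s_{a,j}(T)\bigr)=\kappa_I\prod_{\theta\in\Theta_I}(T-\theta).$$
The summand indexed by $I$ in (2) is
$$\frac{\tau_{P_I(0)}}{Q_I(0)}+\sum_{\theta\in\Theta_I}\frac{\tau_{P_I(\theta)}}{\theta\,Q_I'(\theta)}.$$
The first terms add up to the left side of (2). We show that the others cancel in pairs.

Take $\theta=\theta_a^{ij}$ with $i=i_a$, and let $I'$ be obtained from $I$ by replacing $i_a$ with $j$. Then $\theta$ also occurs in $\Theta_{I'}$. Since $s_{a,i}(\theta)=s_{a,j}(\theta)$, we have $P_I(\theta)=P_{I'}(\theta)$.

The factor of $Q_I$ that vanishes at $\theta$ has derivative $c_i-c_j$. The corresponding factor of $Q_{I'}$ has derivative $c_j-c_i$. The remaining factors of $Q_I$ and $Q_{I'}$ agree at $\theta$. Hence $Q_{I'}'(\theta)=-Q_I'(\theta)$, and the two terms cancel. ∎

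In (2), both sides have order $|\alpha|$. The coefficients $\kappa_I^{-1}$ and the directions $w_I$ do not depend on the nodes, while $p_I$ and $\Theta_I$ depend linearly on them. These data therefore remain well defined when nodes coalesce.

Identities writing mixed differences through equally spaced directional differences are classical, and are due to Djoković [D] and Kemperman. They do not directly allow division by a product of independent step lengths, which is needed here. The idea behind (2) is an analogue, for a product of simplices, of Lawrence's signed decomposition of a simple polytope into one simplex for each vertex [La].

## 3. Proof of Theorem A

The implication $C^{[k]}\Rightarrow C^{\langle k\rangle}$ is [Be, Theorem 1.6]. Taking $v_0=x+s_0v$, $v_1=v$ and $v_i=0$ for $i\geq2$ gives $C^{\langle k\rangle}\Rightarrow C^k_{\rm lin}$. It remains to prove $C^k_{\rm lin}\Rightarrow C^{[k]}$ for finite $k$.

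Put $\mathfrak a=\mathbb K$ in case 2, and let $\mathfrak a$ be the maximal ideal in the other cases. Every nonunit lies in $\mathfrak a$. Call a subset $\Omega$ of a module $E$ *saturated* if $\Omega+\mathfrak aE=\Omega$. By hypothesis, $U$ is saturated.

In this section, a *polynomial map* is a map between finite products of copies of $V$ and $\mathbb K$ built from the coordinates by the ring and module operations. Such maps are smooth and preserve congruences modulo $\mathfrak a$.

For $m\geq0$ and $\alpha\in\mathbb N^m$, let $U_\alpha$ be the set of
$$z=(x,v_1,\dots,v_m,\mathbf s_1,\dots,\mathbf s_m)$$
whose *grid points* $x+p_I$ all lie in $U$. This set is open and saturated. When every $\mathbf s_a$ is regular, put
$$f_\alpha(z)=\Bigl(\prod_aD(v_a;\mathbf s_a)\,f\Bigr)(x).$$
For $m=0$ this is $f$ itself.

**Lemma 3.1.** *If $f\in C^k_{\rm lin}$, then $f_\alpha$ extends continuously to $U_\alpha$ whenever $|\alpha|\le k$.*

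*Proof.* Since $f$ is continuous, $f_\alpha$ is continuous where it is defined. This settles $|\alpha|=0$, and we proceed by induction on $|\alpha|$.

It suffices to find, near each $z^0\in U_\alpha$, a continuous function that agrees with $f_\alpha$ at generic nodes. By density and the Hausdorff property, these functions glue to the required extension.

Suppose some difference $s_{a,i}-s_{a,j}$ is a unit at $z^0$. It remains a unit nearby, and (1) expresses $f_\alpha$ through two mixed differences of lower order. Their grid points are among those of $z$, so the induction hypothesis applies.

Otherwise every $\theta_a^{ij}$ lies in $\mathfrak a$ at $z^0$. By saturation, all the points $x+p_I+\theta w_I$ with $\theta\in(0,\Theta_I)$ lie in $U$. Since $U$ is open, this remains true near $z^0$. Now apply (2) to $f$ at $x$. Each term on the right extends continuously near $z^0$, because $f\in C^k_{\rm lin}$. ∎

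Over rings, being $C^{[r]}$ is not a local property in general. We need the following variant of [BGN, Lemma 4.9].

**Lemma 3.2.** *Let $\mathbb K$ be local and let $\mathfrak a$ be its maximal ideal. Suppose $\Omega$ is a union of saturated open sets $O_i$, and $h:\Omega\to W$ is $C^{[r]}$ on each $O_i$. Then $h$ is $C^{[r]}$.*

*Proof.* The case $r=0$ is clear. For $r\ge1$, induction shows that $h$ is $C^{[r-1]}$. The saturated open sets $O_i^{[1]}$ and $\Omega^{[1]}\cap\{t\in\mathbb K^\times\}$ cover $\Omega^{[1]}$. On each of them the difference quotient of $h$ has a $C^{[r-1]}$ extension. These extensions agree on overlaps by density. By induction again, they form a $C^{[r-1]}$ map. ∎

The next lemma extends the sufficiency part of [G2, Theorem A] to modules. Its case $m=0$, $r=k$ completes the proof of Theorem A.

**Lemma 3.3.** *Suppose all $f_\alpha$ with $|\alpha|\le k$ extend continuously to $U_\alpha$. Then the extension of $f_\alpha$ is $C^{[r]}$ whenever $|\alpha|+r\le k$.*

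*Proof.* We use induction on $r$, for all $\alpha$ at once. The case $r=0$ is the hypothesis. Let $r\geq1$ and $|\alpha|+r\le k$.

For a unit $t$ and regular node tuples, the following identities describe a change of base point, of one node, and of one direction:
$$\tau_{tu}-1=t\,D(u;0,t),\tag{3}$$
$$D(v;s_0+tb,\mathbf r)-D(v;s_0,\mathbf r)=tb\,D(v;s_0+tb,s_0,\mathbf r),\tag{4}$$
$$\begin{aligned}D(v+tu;\mathbf s)-D(v;\mathbf s)={}&t\,D(v;\mathbf s)\,D(s_ju;0,t)\\&+\sum_{i<j}t^{j-i}D(v;s_0,\dots,s_i)\,D(u;ts_i,\dots,ts_j).\end{aligned}\tag{5}$$
Here $\mathbf s=(s_0,\dots,s_j)$. Identities (3) and (4) are instances of (1). Identity (5) follows from the Leibniz rule
$$(gh)[s_0,\dots,s_j]=\sum_{i=0}^jg[s_0,\dots,s_i]\,h[s_i,\dots,s_j],$$
applied to $g(T)=\tau_{Tv}$ and $h(T)=\tau_{Ttu}$, using (3) for the term $i=j$.

Let $(z,\zeta,t)\in U_\alpha^{[1]}$. Pass from $z$ to $z+t\zeta$ one coordinate at a time, and apply (3)–(5). This gives a finite sum
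$$f_\alpha(z+t\zeta)-f_\alpha(z)=t\sum_\nu\pi_\nu(z,\zeta,t)\,f_{\beta_\nu}\bigl(\Pi_\nu(z,\zeta,t)\bigr),\tag{6}$$
with the following properties:

- $|\beta_\nu|\le|\alpha|+1$;
- $\pi_\nu$ and $\Pi_\nu$ are polynomial maps, and $\pi_\nu$ is scalar-valued;
- each grid point of $\Pi_\nu(z,\zeta,t)$ is congruent modulo $tV$ to a grid point of $z$.

Formula (6) holds when $t$ is a unit and all the node tuples that occur are regular. This condition holds on a dense set. Indeed, first perturb $t$ and the scalar coordinates of $\zeta$ to units. Each remaining requirement says that an affine function of the nodes of $z$, with a unit coefficient, takes a unit value.

Let $O\subset U_\alpha^{[1]}$ be the set where $\Pi_\nu(z,\zeta,t)\in U_{\beta_\nu}$ for every $\nu$. It is open and saturated. By the third property, it contains every point with $t\in\mathfrak a$. By continuity, (6) holds throughout $O$. By induction and the chain rule, the sum in (6) is $C^{[r-1]}$ on $O$.

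If $\mathfrak a=\mathbb K$, then $O=U_\alpha^{[1]}$ and we are done. Otherwise $U_\alpha^{[1]}$ is covered by $O$ and the saturated open set where $t$ is a unit. On the latter set the difference quotient is $C^{[r-1]}$, because $f_\alpha$ is. Lemma 3.2 finishes the proof. ∎

## 4. Proof of Theorem B

**The ring.** Let $X,Y>1$ be algebraically independent real numbers, and put
$$\mathbb K=\mathbb Q[X,Y]_{(X,Y)}\subset\mathbb R,\qquad\mathfrak m=(X,Y).$$
Viewed as a rational function, an element $a\in\mathbb K$ has a value $a(0)$ and a gradient $da=(d_1a,d_2a)$ at the origin. Give $\mathbb K$ the topology induced by
$$a\longmapsto(a,a(0),da)\in\mathbb R^4.$$
This is a ring embedding into the product of $\mathbb R$ with the real algebra of $1$-jets in two variables. Hence $\mathbb K$ is a metrizable topological ring with continuous inversion. Its units are the elements with $a(0)\ne0$. They form an open set, which is dense because we can add small rational constants.

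**The module.** Let $\Sigma_1$ be the multiplicative monoid generated by the $a\in\mathfrak m$ with $|d_1a|>|d_2a|$. Define $\Sigma_2$ using the opposite strict inequality. Put
$$R_i=\Sigma_i^{-1}\mathbb K,\qquad W=R_1+R_2\subset\mathbb R.$$
With the real topology, $W$ is a topological $\mathbb K$-module.

The ring $\mathbb K$ is factorial. The generators of $\Sigma_1$ and $\Sigma_2$ lie in $\mathfrak m\setminus\mathfrak m^2$, so they are prime. Associated elements of $\mathfrak m$ have proportional gradients, so no generator of $\Sigma_1$ is associated to one of $\Sigma_2$. Therefore $R_1\cap R_2=\mathbb K$. It follows that
$$1/(XY)\notin W.\tag{7}$$
Indeed, suppose $1/(XY)=r_1+r_2$ with $r_i\in R_i$. Then $Xr_1=1/Y-Xr_2\in R_1\cap R_2=\mathbb K$, and likewise $Yr_2\in\mathbb K$. This gives $1=Y(Xr_1)+X(Yr_2)\in\mathfrak m$, a contradiction.

**The map.** For $z\in\mathbb K^2$, let $dz$ be the matrix with rows $dz_1,dz_2$. For $i,j\in\{0,1\}$, let $U_{ij}$ be the set of $z$ such that all entries of
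$$z-(iX,jY)\qquad\text{and}\qquad dz-\operatorname{diag}(i,j)$$
have real absolute value less than $1/10$. Let $U$ be the union of these four disjoint open sets. Define $f=1$ on $U_{11}$ and $f=0$ on the other three.

If $f:U\to W$ were $C^{[2]}$, we would have
$$XY\,f^{[2]}\bigl((0,e_1,X),(e_2,0,0),Y\bigr)=f(X,Y)-f(0,Y)-f(X,0)+f(0,0)=1,$$
where $e_1,e_2$ is the standard basis. This contradicts (7).

**Simplicial smoothness.** The map $f$ is the restriction of a real smooth function $\varphi:\mathbb R^2\to\mathbb R$ that is constant on each of the four real squares above. For a polynomial curve $\gamma$, the real divided difference $(\varphi\circ\gamma)[\mathbf s]$, with repeated nodes allowed, depends continuously on the nodes and the coefficients.

It remains to show that this value lies in $W$ whenever the coefficients and nodes are over $\mathbb K$ and all the points $z_i=\gamma(s_i)$ lie in $U$. We use induction on the number of nodes. If some $s_i-s_l$ is a unit, apply (1). We may therefore assume that all these differences lie in $\mathfrak m$.

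Write $z_i-z_l=(s_i-s_l)w$ with $w\in\mathbb K^2$. Then
$$dz_i-dz_l=w(0)\,d(s_i-s_l),\tag{8}$$
a column times a row. This matrix has rank at most one.

If no $z_i$ lies in $U_{11}$, the divided difference is zero. So suppose some $z_i$ does. A matrix within $1/5$ of $\operatorname{diag}(1,\pm1)$ in every entry is invertible. By (8), the points therefore avoid $U_{00}$, and they do not meet both $U_{01}$ and $U_{10}$.

By symmetry, assume they all lie in $U_{11}\cup U_{01}$. If $z_i\in U_{11}$ and $z_l\in U_{01}$, the first row of (8) is within $1/5$ of $(1,0)$. Hence $s_i-s_l\in\Sigma_1$. Apply (1) repeatedly to such pairs. This writes $(\varphi\circ\gamma)[\mathbf s]$ as an $R_1$-linear combination of divided differences whose points lie in just one of the two sets. Each of those equals $0$ or $1$. The value therefore lies in $R_1\subset W$. ∎

## 5. Proof of Theorem C

In this section $\mathbb K$ is $\mathbb R$ or an ultrametric field, and $\|\cdot\|$ is the maximum norm on $\mathbb K^d$.

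### 5.1. Definitions and quoted results

A *gauge* on $W$ is a function $q:W\to[0,\infty)$ such that $q(ty)=|t|q(y)$ and each set $\{q<r\}$, $r>0$, is a neighbourhood of zero. For every gauge $q$ and every $N$, there is a gauge $q'$ with
$$q(y_1+\dots+y_N)\le q'(y_1)+\dots+q'(y_N).\tag{9}$$

A map $h$ is $C^{0,\sigma}$ if, for every point and every gauge $q$ on the target, there is a gauge $p$ on the source such that $q(h(y)-h(z))\le p(y-z)^\sigma$ for $y,z$ near that point. On $\mathbb K^d$ the right side can be replaced by $M\|y-z\|^\sigma$ with a constant $M$. A map is $C^{k,\sigma}$ if it is $C^k$ and $f^{[0]}=f,\dots,f^{[k]}$ are $C^{0,\sigma}$.

Hölder maps are continuous, smooth maps are $C^{k,\sigma}$, and precomposition with a smooth map preserves $C^{k,\sigma}$. For all of this see [G2, §1]. In particular, the "only if" statements in Theorem C hold.

We use two published results.

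**(F1)** [G2, Theorems A and B]. A map $g:\mathbb K^d\to W$ is $C^k$, respectively $C^{k,\sigma}$, if and only if all its partial divided differences
$$g[\mathbf s_1;\dots;\mathbf s_d]=\Bigl(\prod_{a=1}^dD(e_a;\mathbf s_a)\,g\Bigr)(0)$$
of total order at most $k$ extend to continuous, respectively $C^{0,\sigma}$, functions of all the nodes.

**(F2)** [BGN, Theorem 12.4], [G2, Theorem D]. If $V$ is metrizable, then $f$ is $C^k$, respectively $C^{k,\sigma}$, if and only if $f\circ\psi$ is so for every smooth $\psi:\mathbb K^{k+1}\to U$.

### 5.2. A curve through prescribed segments

The following is a simple case of the general curve lemma [KM, §12], [G3]. Fix $\rho\in\mathbb K$ with $0<|\rho|<1/4$, and put $\varepsilon_n=\rho^{n^2}$.

**Lemma 5.1.** *Let $w,x_0,x_1,\ldots\in\mathbb K^d$ satisfy $\|x_n-x_0\|\le|\varepsilon_n|$. There is a smooth curve $\gamma:\mathbb K\to\mathbb K^d$ with $\gamma(0)=x_0$ and*
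$$\gamma(\rho^n+T)=x_n+\varepsilon_nTw\qquad(n\geq1,\ |T|<|\rho|^n/4).$$

*Proof.* Over $\mathbb R$, choose a smooth function $\chi$ equal to $1$ for $|u|\le1/4$ and to $0$ for $|u|>1/2$. In the ultrametric case, let $\chi$ be the indicator function of $\{|u|\le1/2\}$.

In each order, $\chi(u)$ and $u\chi(u)$ have bounded continuous divided differences. Over $\mathbb R$ this holds because their derivatives are bounded. In the ultrametric case, apply (1) whenever one node is inside the ball and another is outside; such nodes have distance greater than $1/2$.

Put
$$\eta_n(T)=\chi(u)\,(x_n-x_0+\varepsilon_n\rho^nu\,w),\qquad u=\rho^{-n}T-1.$$
The supports of the $\eta_n$ are pairwise disjoint and do not contain $0$. The divided differences of order $j$ of $\eta_n$ are bounded by $M_j|\rho|^{n^2-nj}$, with $M_j$ independent of $n$. They vanish unless a node lies in the support of $\eta_n$.

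Thus $\sum_n\eta_n[\mathbf t]$ is a finite sum at each $\mathbf t$ and converges uniformly. By (F1), $\gamma=x_0+\sum_n\eta_n$ is smooth, and it has the stated values. ∎

### 5.3. The finite-dimensional case

Suppose $g:\mathbb K^d\to W$ is $C^k$ along each line. For $j\le k$ and $\mathbf s\in\mathbb K^{j+1}$, let $G_w(x;\mathbf s)$ be the extended divided difference of $T\mapsto g(x+Tw)$. At first, we only know that it is continuous in $\mathbf s$.

Apply (2) with $v_a=e_a$. For generic nodes it gives
$$g[\mathbf s_1;\dots;\mathbf s_d]=\sum_I\kappa_I^{-1}\,G_{w_I}(p_I;0,\Theta_I).$$
The directions $w_I$ are fixed, and $p_I,\Theta_I$ are linear in the nodes. If $g$ and the $G_{w_I}$ are continuous, the equality extends to all regular nodes. Since $G_w(x;0)=g(x)$ in order zero, (F1) yields the following criterion.

**(∗)** *If, for each fixed $w$ and each $j\le k$, the map $G_w$ is continuous, respectively $C^{0,\sigma}$, in $(x,\mathbf s)$, then $g$ is $C^k$, respectively $C^{k,\sigma}$.*

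**Proposition 5.2.** *If $g:\mathbb K^d\to W$ is $C^{k,\sigma}$ along every smooth curve, then $g$ is $C^{k,\sigma}$.*

*Proof.* We verify the hypothesis of (∗). Fix $j\le k$ and $x_0\in\mathbb K^d$.

*Step 1: changing the nodes.* For every $w$ and every gauge $q$, there are $M,\eta>0$ such that
$$q\bigl(G_w(x;\mathbf s)-G_w(x;\mathbf s')\bigr)\le M\|\mathbf s-\mathbf s'\|^\sigma\tag{10}$$
whenever $\|x-x_0\|,\|\mathbf s\|,\|\mathbf s'\|<\eta$.

Suppose not. For each $n\geq1$, choose $x_n,\mathbf s_n,\mathbf s_n'$ with
$$\|x_n-x_0\|\le|\varepsilon_n|,\qquad\|\mathbf s_n\|,\|\mathbf s_n'\|<|\varepsilon_n\rho^n|/4,$$
that violate (10) for $M=n|\varepsilon_n|^{-j-\sigma}$. Let $\gamma$ be the curve of Lemma 5.1, and put $h=g\circ\gamma$. Define, entry by entry,
$$\mathbf t_n=\rho^n+\mathbf s_n/\varepsilon_n,\qquad\mathbf t_n'=\rho^n+\mathbf s_n'/\varepsilon_n.$$
Then $h[\mathbf t_n]=\varepsilon_n^jG_w(x_n;\mathbf s_n)$, and similarly for $\mathbf t_n'$. Hence
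$$q\bigl(h[\mathbf t_n]-h[\mathbf t_n']\bigr)>n\|\mathbf t_n-\mathbf t_n'\|^\sigma.$$
Both tuples tend to zero. By (F1), this contradicts $h\in C^{k,\sigma}$.

*Step 2: changing the base point.* For every $w$, every standard basis vector $e$ and every gauge $q$, there are $M,\eta>0$ such that
$$q\bigl(G_w(x+\delta e;\mathbf s)-G_w(x;\mathbf s)\bigr)\le M|\delta|^\sigma\tag{11}$$
whenever $\|x-x_0\|,\|\mathbf s\|,|\delta|<\eta$.

Let $\delta\ne0$, and apply (2) to $D(e;0,\delta)\,D(w;\mathbf s)$. Every $\Theta_I$ contains the node $\theta_1^{01}=-\delta$, so write $\Theta_I=(-\delta,\Theta_I')$. Multiplying by $\delta$ and using (1), we obtain
$$\begin{aligned}&G_w(x+\delta e;\mathbf s)-G_w(x;\mathbf s)\\&\qquad=\sum_I\kappa_I^{-1}\Bigl(G_{w_I}(x+p_I;0,\Theta_I')-G_{w_I}(x+p_I;-\delta,\Theta_I')\Bigr).\end{aligned}\tag{12}$$
Each term on the right changes a single node by $\delta$, in a divided difference of order $j$. The finitely many directions $w_I$ do not depend on $x,\delta,\mathbf s$, and $p_I,\Theta_I'$ tend to zero with $(\delta,\mathbf s)$. Thus (9) and (10) give (11), for every gauge, at generic nodes.

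For fixed $\delta\neq0$, the tuples $\mathbf s$ giving generic nodes are dense. The left side $\Phi(\mathbf s)$ of (12) is continuous in $\mathbf s$. Given $q$, choose $q'$ as in (9) with $N=2$, and take generic tuples $\mathbf s_n\to\mathbf s$. Then
$$q(\Phi(\mathbf s))\le q'\bigl(\Phi(\mathbf s)-\Phi(\mathbf s_n)\bigr)+q'(\Phi(\mathbf s_n)).$$
The first term tends to zero, and the second obeys the generic estimate for $q'$. This proves (11).

*Step 3: conclusion.* Change the coordinates of $x$ one at a time, and then change $\mathbf s$. By (9)–(11), $G_w$ satisfies the Hölder condition near $(x_0;0,\dots,0)$ for every $x_0$. Since
$$G_w(x;s_0+s,\dots,s_j+s)=G_w(x+sw;s_0,\dots,s_j),$$
it does so near every point whose nodes are all equal. This covers all points when $j=0$.

Near a point with $s_i\ne s_l$, recursion (1) writes $G_w$ as the locally Lipschitz scalar $(s_i-s_l)^{-1}$ times a difference of two maps of order $j-1$. Induction on $j$ shows that $G_w$ is $C^{0,\sigma}$ everywhere. ∎

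### 5.4. Completion of the proof

For part 2 of Theorem C, let $\psi:\mathbb K^{k+1}\to U$ be smooth. Proposition 5.2 applies to $g=f\circ\psi$, so (F2) shows that $f$ is $C^{k,\sigma}$. Part 1 follows by applying part 2 for every $k$.

For part 3, (F2) again reduces the claim to a map $g:\mathbb K^d\to W$ whose composite with every smooth map $\mathbb K^2\to\mathbb K^d$ is $C^k$. By (∗), we must show that each $G_w$ is continuous.

Suppose $(x_n,\mathbf s_n)\to(x_0,\mathbf s)$, while $G_w(x_n;\mathbf s_n)$ stays outside a neighbourhood of $G_w(x_0;\mathbf s)$. After passing to a subsequence, Lemma 5.1 gives a smooth curve with $\gamma(\rho^n)=x_n$ and $\gamma(0)=x_0$. The map $h(a,T)=g(\gamma(a)+Tw)$ is $C^k$. By (F1), $h[a;\mathbf s]=G_w(\gamma(a);\mathbf s)$ is jointly continuous, a contradiction.

The last assertion of Theorem C follows from the next example, whose real case is classical.

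**Example 5.3.** Over $\mathbb R$, let $g(x,y)=x^3/(x^2+y^2)$ with $g(0,0)=0$. Over an ultrametric field, let $g(x,y)=x$ if $|y|<|x|$, and $g(x,y)=0$ otherwise.

In both cases $g$ is homogeneous of degree one, smooth away from the origin, and Lipschitz. For the ultrametric Lipschitz bound, note that a point with $|y|<|x|$ has distance at least $|x|$ from the complementary region. The map $g$ is not linear, so it is not $C^1$: otherwise homogeneity would make it equal to its differential at $0$.

Let $\gamma$ be a smooth curve with $\gamma(T_0)=0$. If $\gamma'(T_0)\neq0$, then
$$g(\gamma(T))=(T-T_0)\,g(\gamma[T_0,T])$$
is smooth near $T_0$. If $\gamma'(T_0)=0$, then
$$|(g\circ\gamma)[s,t]|\le M\|\gamma[s,t]\|\longrightarrow0\qquad(s,t\to T_0).$$
So the first divided difference of $g\circ\gamma$ has a limit at every diagonal point. Hence $g\circ\gamma$ is $C^1$ for every smooth $\gamma$. ∎

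## 6. Proof of Theorem D

Let $\mathbb K$ be a complete ultrametric field, and put $\mathcal S=C^\infty(\mathbb K,\mathbb K)$.

A *Frölicher space* is a set $X$ with a set $\mathcal C_X$ of curves $\mathbb K\to X$ and a set $\mathcal F_X$ of functions $X\to\mathbb K$, such that:

- $c\in\mathcal C_X$ if and only if $\varphi\circ c\in\mathcal S$ for all $\varphi\in\mathcal F_X$;
- $\varphi\in\mathcal F_X$ if and only if $\varphi\circ c\in\mathcal S$ for all $c\in\mathcal C_X$.

Morphisms are the maps that send curves to curves. Any family of functions on $X$ generates such a structure, whose curves are those having smooth composites with the family. Products exist, and their curves are pairs of curves.

An open subset of $\mathbb K^d$ carries the structure generated by the coordinates. Its curves are the smooth curves. By Theorem C, the morphisms between such sets are exactly the smooth maps.

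For cartesian closedness we follow the real argument of Frölicher and of Lawvere, Schanuel and Zame (see [KM, §23]). It combines Boman's theorem with uniform boundedness.

Let $\Lambda$ be the set of functionals on $\mathcal S$ of the form
$$\lambda(u)=\sum_ma_m\,u[\mathbf t_m],$$
where $a_m\to0$ in $\mathbb K$ and $(\mathbf t_m)$ is a convergent sequence in some $\mathbb K^{j+1}$.

**Lemma 6.1.** *Let $g:\mathbb K^2\to\mathbb K$ satisfy $g(s,\cdot)\in\mathcal S$ for all $s$. Then $g$ is smooth if and only if $g_\lambda(s)=\lambda(g(s,\cdot))$ is smooth for every $\lambda\in\Lambda$.*

*Proof.* If $g$ is smooth, the series $\sum_ma_mg[\mathbf s;\mathbf t_m]$ converges uniformly for $\mathbf s$ in any compact set. Its sum is therefore continuous, and it extends $g_\lambda[\mathbf s]$.

Conversely, suppose every $g_\lambda$ is smooth. Functionals with a single term show that $s\mapsto g(s,\cdot)[\mathbf t]$ is smooth for each $\mathbf t$. Its divided differences define $g[\mathbf s;\mathbf t]$ for all tuples, continuously in $\mathbf s$.

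Suppose one of these functions is not locally bounded. Then there are convergent sequences $(\mathbf s_n)$ and $(\mathbf t_n)$ with $|g[\mathbf s_n;\mathbf t_n]|\to\infty$, and we may take each $\mathbf s_n$ regular. On the Banach space of null sequences in $\mathbb K$, consider the continuous functionals
$$(a_m)\longmapsto\sum_ma_m\,g[\mathbf s_n;\mathbf t_m]=g_\lambda[\mathbf s_n].$$
By hypothesis they are pointwise bounded in $n$. The Banach–Steinhaus theorem gives $\sup_{n,m}|g[\mathbf s_n;\mathbf t_m]|<\infty$, a contradiction.

So all the partial divided differences are locally bounded. By (1), local boundedness in the next order makes each of them locally Lipschitz. By (F1), $g$ is smooth. ∎

For Frölicher spaces $Y$ and $Z$, give $\operatorname{Hom}(Y,Z)$ the structure generated by the functions
$$h\longmapsto\lambda(\varphi\circ h\circ b),\qquad\lambda\in\Lambda,\ \varphi\in\mathcal F_Z,\ b\in\mathcal C_Y.$$
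By Lemma 6.1, $c$ is a curve in this space exactly when all the functions $(s,t)\mapsto\varphi\bigl(c(s)(b(t))\bigr)$ are smooth.

A map $h:X\times Y\to Z$ is a morphism exactly when all the functions
$$(s,t)\longmapsto\varphi\bigl(h(a(s),b(t))\bigr),\qquad a\in\mathcal C_X,\ b\in\mathcal C_Y,\ \varphi\in\mathcal F_Z,$$
are smooth along smooth curves in $\mathbb K^2$. Here we use that curves are stable under smooth reparametrization. By Theorem C, this holds exactly when all these functions are smooth.

Taking $a$ constant, this condition implies that each $h(x,\cdot)$ is a morphism. By the preceding description of curves, the full condition says precisely that $x\mapsto h(x,\cdot)$ is a morphism $X\to\operatorname{Hom}(Y,Z)$. We obtain the natural bijection
$$\operatorname{Hom}(X\times Y,Z)\cong\operatorname{Hom}\bigl(X,\operatorname{Hom}(Y,Z)\bigr).\qquad∎$$
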